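\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amscd,amsthm,amssymb,mathrsfs,bm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=1pt}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\iMap}{\underline{\Map}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Lr}{\mathrm L_r}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
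\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}
\newcommand{\sC}{\mathscr C}\newcommand{\sD}{\mathscr D}\newcommand{\sF}{\mathscr F}
\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}\newcommand{\sZ}{\mathscr Z}
\newcommand{\rH}{\widetilde{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title{\bf On the Whitehead theorem for non-nilpotent motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Whitehead theorem, with no nilpotence hypothesis, for connected motivic spaces of finite type over any perfect field. It implies that every $S^1$-stable equivalence between $\aone$-connected smooth varieties is pulled back from the map it induces on real points. As an application, we show that in characteristic $0$ a map of such varieties is a motivic equivalence if and only if it is an isomorphism on motives and a homotopy equivalence on real points.
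\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
A map of connected spaces may induce an isomorphism on homology without being an equivalence. Dror proved that this cannot happen between nilpotent spaces \cite{Dror}. The motivic counterpart is due to Asok, Bachmann and Hopkins \cite[Theorem 5.2]{ABH}, building on \cite{AFH}: over a perfect field $k$, the functor $\Sigma^\infty_{S^1}$ is conservative on nilpotent motivic spaces. Here we ask what remains true when nilpotence is dropped.

The statement has to change even for very simple varieties. Over $\mathbb Q$, the complement of a polynomial trefoil in $\A^3$ admits a stable equivalence to $\A^2\smallsetminus 0$, yet the real points of the two varieties have different fundamental groups (Example~\ref{ex:knot}). We show that, for $\aone$-connected varieties, real points account for the whole difference between stable and unstable equivalence.

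Write $\Lr$ for the real \'etale localization of motivic spaces. By \cite{ABEH}, $\Lr\sX$ amounts to a sheaf on the space of orderings of $k$. Its stalks $r_\alpha\sX$ are the \emph{real realizations} of $\sX$.

\begin{thmintro}[See Theorem~\ref{thm:varieties}]\label{intro:1}
Assume $k$ is a perfect field, and $f:X\to Y$ is a map of motivic spaces between $\aone$-connected smooth $k$-varieties. If $\Sigma^\infty_{S^1}f$ is an equivalence, then
\[
X\longrightarrow Y\times_{\Lr Y}\Lr X
\]
is an equivalence. In that case, $f$ is an equivalence as soon as the real realizations of $X$ and $Y$ are nilpotent.
\end{thmintro}

For $k=\mathbb R$, the conclusion says that a motivic map $U\to X$ is the same as a motivic map $U\to Y$ together with a homotopy lift of $U(\mathbb R)\to Y(\mathbb R)$ to $X(\mathbb R)$. If $k$ has no orderings, it says that $f$ is an equivalence.

A general motivic space has one further source of non-nilpotence, visible already for constant sheaves. It is recorded by $\bpi_1^b$, the largest quotient of $\bpi_1$ with trivial contraction. This sheaf is trivial for $\aone$-connected smooth varieties. Let $\rho:S^0\to\gm$ be the point $-1$, and call a strictly $\aone$-invariant sheaf $\bM$ \emph{$\rho$-trivial} if the induced map $\bM_{-1}\to\bM$ vanishes. Our main result is the following criterion. Its finiteness hypothesis (Definition~\ref{defn:ft}) holds for all compact motivic spaces.

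\begin{thmintro}[See Theorem~\ref{thm:main}]\label{intro:2}
Assume $k$ is a perfect field, and $f:\sX\to\sY$ is a map of pointed connected motivic spaces of finite type. Then $\sX\to\sY\times_{\Lr\sY}\Lr\sX$ is an equivalence if and only if $f$ induces isomorphisms on $\bpi_1^b$ and on cohomology with coefficients in every $\rho$-trivial $\bpi_1^b$-module.
\end{thmintro}

Theorem~\ref{thm:conn} is a version with connectivity bounds. Finiteness takes the place of nilpotence in these results and cannot be omitted (Example~\ref{ex:infinite}). They therefore do not subsume \cite[Theorem 5.2]{ABH}, which allows nilpotent spaces of any size.

The proof has two halves. Modulo $\rho$ we follow the outline of Stallings \cite{Stallings} and Dror, but replace finite central series by a Nakayama lemma. That lemma rests on the fact that Milnor symbols on a variety are smash-nilpotent once their length exceeds a bound depending only on the dimension. The outcome is that $\rho$ acts invertibly on the homotopy sheaves of the fiber of $f$. If the fiber were connected, \cite{ABEH} would then show it to be a real \'etale sheaf. The second half (Theorem~\ref{thm:homogeneous}) treats its sheaf of components, which is only a homogeneous space.

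As an application we obtain an unstable form of Bachmann's conservativity theorem for motives and real realizations of compact spectra \cite{BacCons}.

\begin{thmintro}[See Theorem~\ref{thm:motives}]
Assume $k$ has characteristic $0$. A map between $\aone$-connected smooth $k$-varieties is a motivic equivalence if and only if it induces an isomorphism of integral Voevodsky motives and an equivalence on every real realization.
\end{thmintro}

\subsubsection*{Notation, conventions and relation to other work}
The base field $k$ is perfect. Sheaves are Nisnevich sheaves on smooth $k$-schemes of finite type, evaluated on fields and henselian rings by passage to the limit. Limits and colimits are $\infty$-categorical. A \emph{motivic group} is a strongly $\aone$-invariant sheaf of groups. \emph{Modules}, rings and ideals are always strictly $\aone$-invariant. We write $\mathcal H_i$ for $\aone$-homology sheaves, $\Z[\sX]=\mathcal H_0(\sX)$, $\bK_n=\bK_n^{MW}$, and $\Omega^{1,1}=\iMap_*(\gm,-)$. For a pointed sheaf of sets we put $\bQ_{-1}=\Omega^{1,1}\bQ$.

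Besides Morel's foundations and \cite{ABEH}, we use Bachmann's degree zero suspension theorem \cite{BacZero} and the theory of framed correspondences \cite{GP,EHKSY}. We also need images and quotients of motivic groups. That these are motivic groups was asserted by Choudhury and Hogadi \cite{CH}, whose proof has a gap \cite[Remark 3]{ABH}. Wittich has established the statement about images \cite{Wittich}. We include proofs of both.

\section{Contractions and group theory}
We use the following results of Morel freely; see also \cite[\S\S1--2]{BacNotes}.
\begin{enumerate}[label=(M\arabic*)]
\item The sheaves $\bpi_i$, $i\ge1$, of a pointed motivic space are motivic groups, and abelian motivic groups are strictly $\aone$-invariant \cite[Theorems 5.46 and 6.1]{MField}. A sheaf of spaces that maps to a pointed connected motivic space with motivic fiber is itself motivic.
\item If $\sX$ is a pointed motivic space, then a generically trivial section of $\bpi_0\sX$ is trivial \cite[\S6.1]{MStable}.
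\item If $\sX$ is also connected, then $\Omega^{1,1}\sX$ is connected, with homotopy sheaves $(\bpi_i\sX)_{-1}$ \cite[Theorem 6.13]{MField}. Hence contraction is exact on motivic groups, and $(\bG/\bH)_{-1}=\bG_{-1}/\bH_{-1}$ for any inclusion $\bH\subset\bG$ of motivic groups.
\item Strictly $\aone$-invariant sheaves form an abelian subcategory of sheaves, with its own right exact tensor product $\otimes$, and $\rH_0(\gm^{\wedge n})=\bK_n$ for $n\ge1$. Moreover, $\bpi_1(\Sigma\gm^{\wedge2})=\bK_2$ \cite[\S6.2]{MStable}, \cite[Theorems 3.37 and 7.13]{MField}.
\end{enumerate}

\subsubsection*{Images and quotients}
Call a subgroup sheaf $\bH$ of a motivic group $\bG$ \emph{closed} if $\bG/\bH$ is $\aone$-invariant. By (M1), this means that $\bH$ is a motivic group. By (M2), a section of $\bG$ that lies in $\bH$ generically then lies in $\bH$.

Directed unions of closed subgroups are closed. So is the stabilizer of a global section of an $\aone$-invariant sheaf with $\bG$-action. The latter covers kernels, centralizers, and preimages and intersections of closed subgroups. It also covers the \emph{core} of a closed subgroup $\bH$, that is, the kernel of the action on $\bG/\bH$.

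\begin{lem}[Wittich]\label{lem:image}
The image of a homomorphism $\varphi:\bH\to\bG$ of motivic groups is closed. In particular, the product of a closed normal subgroup and a closed subgroup is closed.
\end{lem}
\begin{proof}
The sheaf $\bQ=\bG/\varphi(\bH)$ is $\bpi_0$ of the fiber $\sF$ of $B\varphi$. By (M2) and homogeneity, sections of $\bQ$ that agree generically are equal. If $F$ is a field, then $\aone_F$ has homotopy dimension $1$. A section of $\bQ$ over $\aone_F$ therefore lifts to $\sF$, and so is constant. Thus $\bQ$ is $\aone$-invariant. For the second statement, take the image of the semidirect product.
\end{proof}

The next proof uses patching along a relative affine line, in the manner of \cite{CTO}.

\begin{proposition}\label{prop:quotient}
If $\bN$ is a closed normal subgroup of a motivic group $\bG$, then $\bQ=\bG/\bN$ is a motivic group. If moreover $\bQ_{-1}=1$, then all $\bQ$-torsors on smooth schemes are trivial.
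\end{proposition}
\begin{proof}
Let $D$ be smooth, let $x$ be the coordinate on $\aone_D$, and let $j$ be the inclusion of $\{x\ne0\}$. On the small Nisnevich site, $j_*\bQ/\bQ$ is supported on $D$. We claim that $\gamma\mapsto\gamma(x)$ identifies it with $\bQ_{-1}|_D$. Let $S$ be a henselization of $D$, and $V$ the henselization of $\aone_S$ at the closed point of the zero section. We must show that
\[
\bQ_{-1}(S)\longrightarrow\bQ(V\smallsetminus S)/\bQ(V)
\]
is bijective. If $\gamma\in\bQ_{-1}(S)$ extends over $V$, then it extends over $\aone_S$, so it is constant and thus trivial. This proves injectivity.

For surjectivity, we first show that every $\bN$-torsor on $V\smallsetminus S$ is trivial. Such a torsor is trivial outside $Z=\{xa=0\}$ for some $a\neq0$. As $k$ is perfect, $V$ is the henselization at the origin of an affine space over its residue field, with coordinates $x,x_2,\dots,x_c$. Replacing the $x_i$ by suitable $x_i-x^{m_i}$, we arrange that $a(x,0,\dots,0)\neq0$. For the resulting new map $V\to\aone_S$, the scheme $Z$ is finite over $S$ and embeds as a closed subscheme of $\aone_S$ with henselization $V$. Gluing our torsor to the trivial torsor on $\aone_S\smallsetminus Z$ gives a torsor on $\gm\times S$, which is trivial by (M3).

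Hence any $q\in\bQ(V\smallsetminus S)$ lifts to some $g\in\bG(V\smallsetminus S)$. In the original coordinates, use $g$ to glue the trivial $\bG$-torsors on $V$ and $\gm\times S$. The resulting torsor on $\aone_S$ is trivial, so $g\in\bG_{-1}(S)\cdot\bG(V)$. This proves the claim.

Any smooth divisor in a smooth scheme is Nisnevich locally of the form $D\subset\aone_D$. We deduce that sections of $\bQ$, and therefore of $\bQ$-torsors, extend across closed subsets of codimension $\ge2$. Indeed, extensions are unique by (M2). Near a generic point of the locus where a section is undefined, that locus is nowhere dense in a smooth divisor $D$. The class of the section in $\bQ_{-1}(D)$ is generically trivial, hence trivial, so the section extends there too. If $\bQ_{-1}=1$, then a generic section of a torsor also extends across points of codimension one, which gives the second assertion.

For the first assertion, let $\mathcal T$ be a $\bQ$-torsor on $\aone\times U$ with a section $s_0$ over $0\times U$. Since $\bQ$ is $\aone$-invariant, it suffices to extend $s_0$. Over the generic points of $U$, the torsor $\mathcal T$ lifts to $\bG$ for reasons of homotopy dimension, and so is trivial. Thus $s_0$ extends to a section $s$ over $\aone\times U'$, with $U'$ dense and open in $U$. By the preceding paragraph we may assume that $U\smallsetminus U'$ is a smooth divisor $D$ of the form above. The obstruction to extending $s$ then lies in $\bQ_{-1}(\aone\times D)=\bQ_{-1}(D)$, and it vanishes on $0\times D$.
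\end{proof}

\subsubsection*{The operator $\rho$ and the weight filtration}
For a pointed motivic space $\sX$, evaluation at $-1$ is a map $\rho:\Omega^{1,1}\sX\to\sX$. We call $\sX$ \emph{periodic} if this map is an equivalence. A motivic group $\bG$ is \emph{$\rho$-trivial} if the homomorphism $\rho:\bG_{-1}\to\bG$ is trivial. By (M3), this property passes to closed subgroups and to quotients, and $\overline{\bG}:=\bG/\rho(\bG_{-1})$ is the largest $\rho$-trivial quotient of $\bG$.

\begin{lem}\label{lem:rho}
Suppose $\bG$ is a motivic group.
\begin{enumerate}
\item The contraction of $\rho:\bG_{-1}\to\bG$ is $\rho:\bG_{-2}\to\bG_{-1}$.
\item The kernel of $\rho$ is $\rho$-trivial and central in $\bG_{-1}$. In particular, if $\bG$ is $\rho$-trivial, then $\bG_{-1}$ is abelian and $\rho$-trivial.
\item Any action of $\bG$ by automorphisms on a $\rho$-trivial motivic group factors through $\overline{\bG}$.
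\end{enumerate}
\end{lem}
\begin{proof}
A section $c\in\bG_{-2}(U)$ is a pointed map from $\gm^{\wedge2}$ to the motivic group $\bG(U\times-)$. It factors through $\bK_2$ by (M4), so $c(u,u)=c(-1,u)=c(u,-1)$. This gives (1) and the $\rho$-triviality in (2). Taking $c(u,v)=[\gamma(u),\delta(v)]$ gives centrality. For (3), evaluate the pointed map $u\mapsto(\gamma(u)\cdot m)m^{-1}$ at $-1$.
\end{proof}

Let $\bG^{(m)}$ be the smallest closed subgroup containing the image of $\gm^{\wedge m}\wedge\bG_{-m}\to\bG$. These subgroups decrease with $m$. We set $\bG^b=\bG/\bG^{(1)}$. This is the largest quotient with trivial contraction, so $\bG^b=\overline{\bG}{}^{\,b}$.

\begin{lem}\label{lem:weights}
If $\bP\subset\bG$ is closed and normal, then $\bP^{(m)}$ is normal in $\bG$, and $\bG^{(1)}$ centralizes $\bP^{(m)}/\bP^{(m+1)}$, for all $m\ge0$.
\end{lem}
\begin{proof}
The generators of $\bP^{(m)}$ are stable under conjugation, so they lie in its core. For $\gamma\in\bG_{-1}$ and $\delta\in\bP_{-m}$, the commutator $[\gamma(u),\delta(v)]$ is a section of $\bP_{-m-1}$. The generators of $\bG^{(1)}$ and $\bP^{(m)}$ therefore commute in $\bG/\bP^{(m+1)}$, and centralizers are closed.
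\end{proof}

\begin{defn}\label{defn:ft}
A motivic space $\sX$ has \emph{finite type} if, for every $n$, the functor $\Map(\sX,-)$ preserves filtered colimits of $n$-truncated motivic spaces.
\end{defn}

If such an $\sX$ is pointed and connected, then $\Hom(\bpi_1\sX,-)=\Map_*(\sX,B(-))$ preserves filtered colimits. Thus $\overline{\bpi_1\sX}$ is a compact object of the category of $\rho$-trivial motivic groups.

\begin{ex}\label{ex:varieties}
An $\aone$-connected smooth variety $X$ is compact, so it has finite type. Moreover $\bpi_1^b(X)=1$, because the map $X\to B\bpi_1^b(X)$ is surjective on $\bpi_1$ and null by Proposition~\ref{prop:quotient}.
\end{ex}

\section{Nilpotence of symbols}
Set $r(0)=1$ and $r(d)=d!\,e$, where $e$ is the least even integer exceeding $r(d-1)$. Note that $r(d)>d$. We write $\boxtimes$ for external products over $k$, and call $a$ \emph{smash-nilpotent} if $a^{\boxtimes n}=0$ for some $n$.

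For curves, the next proof is a form of the Riemann--Roch argument of \cite{VoeNil}. Taking traces to a rational variety is also how Voisin proves the vanishing of modified diagonals \cite{Voisin}, with a bound that depends on the variety. The polynomial identity at the end is the one behind Tanisaki's relations \cite{Tanisaki}.

\begin{theorem}\label{thm:symbols}
Assume $k$ is algebraically closed and $F/k$ is finitely generated of transcendence degree $\le d$. If $r\ge r(d)$, then every element of $K^M_r(F)\otimes\mathbb Q$ is smash-nilpotent.
\end{theorem}
\begin{proof}
Smash-nilpotent elements of a given degree form a subgroup. Multiplication by a symbol, restriction, norms and residues all commute, up to sign, with external product by a fixed element. Applying this to one factor at a time, we see that they preserve smash-nilpotence. The quotient $\overline K$ of $K^M\otimes\mathbb Q$ by the smash-nilpotent elements is therefore a cycle module with a graded-commutative product. In it, $a^{\boxtimes n}=0$ implies $a=0$. Symbols of positive length have square zero rationally, which settles the case $d=0$.

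Suppose $F$ has transcendence degree $d\ge1$, and put $s=d!$. Let $y=y_1+\dots+y_s$ be a sum of $s$ symbols of length $e$. Then $y^s=s!\,y_1\cdots y_s$ and $y^{s+1}=0$. It suffices to show that $y^s=0$ in $\overline K(F)$. By induction on $d$, all residues of the powers $y^i$, $i\ge1$, vanish in $\overline K$.

Choose a projective model $X$ of $F$, of degree $D$, and linear forms $t_0,\dots,t_d$ with no common zero on $X$. Let $V$ be the degree $m-1$ part of the homogeneous coordinate ring, and put
\[
n=\dim V=Dm^d/d!+O(m^{d-1}).
\]
Fix $m$ so large that $(s+1)n>Dm^d$. Define $Z\subset X\times V^d$ by the equations $t_i^m=t_0v_i$ for $1\le i\le d$. As $t_0$ does not vanish on $Z$, the map $Z\to V^d$ is projective and affine, hence finite. Solving for the coefficient of $t_0^{m-1}$ in each $v_i$ shows that $Z\cong\{t_0\ne0\}\times\A^{d(n-1)}$. Thus $F'=k(Z)$ is purely transcendental over $F$ and finite over $E=k(V^d)$. By B\'ezout's theorem, $N:=[F':E]\le Dm^d$.

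For $i\ge1$, the norm $N_{F'/E}(y^i)$ has no residues on the affine space $V^d$. By homotopy invariance \cite[Proposition 8.6]{Rost}, it comes from $\overline K_{ei}(k)=0$.

Let $L=k(X^n)$, with tautological points $x_1,\dots,x_n\in X(L)$. Evaluation at these points is an isomorphism $V\otimes L\to L^n$. There is therefore a $v\in V^d(L)$ with $(x_j,v)\in Z(L)$ for all $j$. Since $Z$ is finite over $V^d$, the field $L$ is finite over $k(v)$. Comparing dimensions, $v$ is the generic point of $V^d$. So $E\subset L$, and the points $(x_j,v)$ are distinct $E$-embeddings $\sigma_j:F'\to L$.

Over a finite extension $L'$ of $L$, complete these to the list $\sigma_1,\dots,\sigma_N$ of all $E$-embeddings, each repeated according to the inseparable degree. Put $z_j=\sigma_j(y)\in\overline K(L')$. The $z_j$ commute, and $\sum_jz_j^i=0$ for all $i\ge1$. Newton's identities give $\prod_j(1-z_jT)=1$, whence
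\[
\prod_{j\le n}(1+z_jT+\dots+z_j^sT^s)=\prod_{j>n}(1-z_jT).
\]
The right side has degree at most $N-n<sn$, so $z_1^s\cdots z_n^s=0$. Taking the norm to $L$ gives $(y^s)^{\boxtimes n}=0$, and so $y^s=0$.
\end{proof}

We return to an arbitrary perfect field $k$.

\begin{cor}\label{cor:MW}
Suppose $W$ is smooth of dimension $\le d$, and $\xi=[u_1]\cdots[u_r]\in\bK_r(W)$ is a symbol of units with $r=r(d)$. For some $n$, the image of $\xi^{\otimes n}:\Z[W]^{\otimes n}\to\bK_{rn}$ lies in the subsheaf $[-1]\bK_{rn-1}$.
\end{cor}
\begin{proof}
By (M2), it suffices to show that $\xi^{\boxtimes n}$ vanishes in $\Lambda=K^{MW}_*/[-1]$ at the generic points of $W^n$. For this we may replace $k$ by a finitely generated field of definition. Put $\zeta=\xi^{\boxtimes n}$ and $N=rn$, and let $L$ be the residue field at a generic point of $W^n$. For $n$ large, $\zeta$ is torsion in $K^M_N(L)$, by Theorem~\ref{thm:symbols} applied to the geometric components of $W$.

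The absolute transcendence degree of $L$ and the cohomological dimension of $L(\sqrt{-1})$ are at most $dn+c$, with $c$ independent of $n$. We may thus also assume that both are less than $N$. By the norm residue theorem \cite{VoeBK} and its analog at the characteristic \cite{BK}, the group $K^M_N(L)/\{-1\}K^M_{N-1}(L)$ is then divisible.

Moreover, $\eta^{N+1}\zeta\in K^{MW}_{-1}(L)=W(L)$ is, up to sign, an $N$-fold Pfister form. In characteristic $2$ it vanishes, since $2^N>[L:L^2]$. Otherwise it vanishes over $L(\sqrt{-1})$ by \cite{OVV}, and is therefore divisible by $2$. As $2\eta=-[-1]\eta^2$, we get $\eta^{N+1}\zeta=0$ in $\Lambda(L)$.

It follows that $\zeta\boxtimes\zeta$ vanishes in $\Lambda/\eta$ at each generic point, being the product of a torsion element and a divisible one. Hence $\zeta^{\boxtimes(2N+2)}$ is divisible by $\eta^{N+1}$ in $\Lambda$, and $\zeta^{\boxtimes(2N+3)}=0$.
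\end{proof}

\begin{lem}\label{lem:framed}
Suppose $\bM$ is strictly $\aone$-invariant, $r\geq1$, and $F/k$ is finitely generated of transcendence degree $\le d$. Every element of $(\bK_3\otimes\bK_r\otimes\bM)_{-3}(F)$ comes from $(\bK_3\otimes\Z[W]\otimes\bM)_{-3}(F)$ for some map $W\to\gm^r$ with $W$ smooth of dimension $\le d$.
\end{lem}
\begin{proof}
By right exactness, we may assume $\bM=\Z[Z]$ with $Z$ smooth, and replace $\bK_r$ by $\Z[\gm^r]$. For smooth $Y$ there are natural isomorphisms
\begin{equation}\label{eq:stable}
(\bK_3\otimes\Z[Y])_{-3}\cong\bpi_0\Omega^3_{\mathbb P^1}\Sigma^3_{\mathbb P^1}Y_+\cong\bpi_0\Omega^\infty_{\mathbb P^1}\Sigma^\infty_{\mathbb P^1}Y_+.
\end{equation}
The first comes from (M3) and the Hurewicz theorem, and the second is \cite[Theorem 1.1]{BacZero}. By \cite{GP} and \cite[\S\S1.3 and 3.5]{EHKSY}, the value of the last sheaf on $F$ is the group completion of the monoid of $\aone$-homotopy classes of tangentially framed correspondences $\Spec F\leftarrow T\to Y$. Here $T$ is finite over $F$, and the framing does not involve the map to $Y$.

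Take $Y=\gm^r\times Z$. Since $k$ is perfect, the Artinian scheme $T$ has a $k$-retraction $p:T\to T_{red}$. A unit $u$ on $T$ is linearly homotopic, through units, to $p^*(u|_{T_{red}})$. After such a homotopy, the map $T\to\gm^r$ factors through a smooth model $W$ of $T_{red}$.
\end{proof}

\section{Nakayama lemmas for modules and groups}
Let $\bR$ be a ring, not necessarily commutative. The images
\[
\bR^{(m)}=\operatorname{im}(\bK_m\otimes\bR_{-m}\to\bR),\qquad \bJ=\rho(\bR_{-1})
\]
are two-sided ideals, and $\bR^{(a)}\bR^{(b)}\subset\bR^{(a+b)}$. For an $\bR$-module $\bB$, the submodule $\bJ^j\bB$ is the image of the composite
\[
\bR_{-1}^{\otimes j}\otimes\bB\xrightarrow{\ [-1]^j\ }\bK_j\otimes\bR_{-1}^{\otimes j}\otimes\bB\longrightarrow\bB.
\]
Consequently,
\begin{equation}\label{eq:J}
\bJ^j\bB=0\quad\text{if either }\rho^j:\bB_{-j}\to\bB\text{ or }[-1]^j:\bB\to\bK_j\otimes\bB\text{ vanishes.}
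\end{equation}

\begin{lem}\label{lem:ideal}
Suppose $U$ is smooth of dimension $\le d$, $m=r(d)+3$, and $b\in(\bR^{(m)}\bB)_{-3}(U)$. There is a two-sided ideal $\bI$, some power of which lies in $\bJ$, such that $b\in(\bI\bB)_{-3}(U)$.
\end{lem}
\begin{proof}
Put $r=r(d)$. At the generic points of $U$, lift $b$ to $(\bK_3\otimes\bK_r\otimes\bR_{-m}\otimes\bB)_{-3}$. Choose $W\to\gm^r$ as in Lemma~\ref{lem:framed}, and let $\bI$ be the image of $\bK_3\otimes\Z[W]\otimes\bR_{-m}\to\bR$. Then $b$ lies in $(\bI\bB)_{-3}$ generically, hence everywhere. The ideal $\bI^n$ is the image of a composite of the form
\[
\Z[W]^{\otimes n}\otimes\bM\longrightarrow\bK_{rn}\otimes\bM\longrightarrow\bR,
\]
so it lies in $\bJ$ for large $n$ by Corollary~\ref{cor:MW}.
\end{proof}

A module is \emph{finitely generated} if it is not a directed union of proper submodules.

\begin{proposition}\label{prop:nakayama}
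If $\bB$ is a finitely generated $\bR$-module with $\bB=\bR^{(1)}\bB$, then $\bB=\bJ\bB$.
\end{proposition}
\begin{proof}
We have $\bB=\bR^{(m)}\bB$ for all $m$. In particular, $\bK_3\otimes\bB_{-3}\to\bB$ is surjective. By finite generation, $\bB$ is generated by the values of a single section $b\in\bB_{-3}(U)$. Lemma~\ref{lem:ideal} now gives $\bB=\bI\bB=\bI^n\bB\subset\bJ\bB$.
\end{proof}

For a motivic group $\bG$, a $\bG$-module is the same as a module over $\bR=\Z[\bG]$. If $\bI$ is a two-sided ideal, then $\bG(\bI)=\{g: g-1\in\bI\}$ is the kernel of the action on $\bR/\bI$, so it is closed and normal. Checking on generators, we find $\bG^{(m)}\subset\bG(\bR^{(m)})$.

\begin{lem}\label{lem:fitting}
Suppose $\bG$ is $\rho$-trivial, $\dim U\le d$ and $m=r(d)+3$. Every section of $(\bG^{(m)})_{-3}$ over $U$ lies in $\bN_{-3}$ for some nilpotent closed normal subgroup $\bN\subset\bG$.
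\end{lem}
\begin{proof}
Given such a section $\gamma$, apply Lemma~\ref{lem:ideal} to $\gamma-1\in(\bR^{(m)})_{-3}(U)$, and take $\bN=\bG^{(1)}\cap\bG(\bI)$. By Lemma~\ref{lem:rho}(2), conjugation makes $\bG_{-1}$ a $\rho$-trivial $\bR$-module. It is killed by $\bJ$, hence by some $\bI^n$. The $n$-fold commutators of sections of $\bN$ lie in $\bG(\bI^n)$, so they act trivially on $\bG_{-1}$. They therefore centralize $\bG^{(1)}$, which contains $\bN$.
\end{proof}

The upper central series of such an $\bN$ consists of closed normal subgroups of $\bG$, by Proposition~\ref{prop:quotient}. The following is our substitute for Stallings' theorem.

\begin{proposition}\label{prop:stallings}
Suppose $\varphi:\bH\to\bG$ is a map between compact objects of the category of $\rho$-trivial motivic groups, and $\bH^b\to\bG^b$ is an isomorphism.
\begin{enumerate}
\item If every pointed map from $\bG/\varphi(\bH)$ to a $\rho$-trivial abelian motivic group is zero, then $\varphi$ is surjective.
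\item Assume $\varphi$ is surjective with kernel $\bP$. If no proper closed subgroup $\bP'\subset\bP$ is normal in $\bH$ with $\bP/\bP'$ abelian, then $\bP=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), put $\bH'=\varphi(\bH)$. Suppose $\bN'\subset\bN$ are closed normal subgroups of $\bG$, with $\bN/\bN'$ abelian and $\bG=\bN\bH'$. Then $\bG/\bN'\bH'=\bN/(\bN\cap\bN'\bH')$ is a $\rho$-trivial abelian motivic group. It is also a quotient of $\bG/\bH'$, so $\bG=\bN'\bH'$.

Starting from $\bG=\bG^{(1)}\bH'$, this observation and Lemma~\ref{lem:weights} give $\bG=\bG^{(m)}\bH'$ for all $m$. Taking $m=3$ and using compactness, $\bG$ is generated, as a closed subgroup, by $\bH'$ and the values of one section $\gamma\in\bG_{-3}(U)$. Now take $m=r(\dim U)+3$. Since contraction is exact, $\gamma$ is generically a product of sections of $(\bG^{(m)})_{-3}$ and $\bH'_{-3}$. By Lemma~\ref{lem:fitting}, there is a nilpotent closed normal subgroup $\bN$ with $\gamma\in(\bN\bH')_{-3}$, generically and hence everywhere. Thus $\bG=\bN\bH'$. Applying the observation along the upper central series of $\bN$ gives $\bG=\bH'$.

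For (2), note that $\bP\subset\bH^{(1)}$. Lemma~\ref{lem:weights} and the hypothesis give $\bP=\bP^{(m)}\subset\bH^{(m)}$ for all $m$. By Fitting's theorem, the nilpotent closed normal subgroups $\bN\subset\bH$ form a directed set. By Lemma~\ref{lem:fitting}, their union contains $\bP^{(3)}=\bP$. So $\bH\to\colim_{\bN}\bH/\bN$ factors through $\bG$. Since $\bG$ and $\bH$ are compact, some $\bH\to\bH/\bN$ already factors through $\bG$. Hence $\bP$ is nilpotent. If it were nontrivial, the last proper term of its upper central series would contradict the hypothesis.
\end{proof}

\section{Real \'etale localization of homogeneous spaces}
Call a motivic space \emph{real} if it is a sheaf for the real \'etale topology, and let $\Lr$ be the localization onto real spaces. It preserves finite products and commutes with algebraic extension of $k$. For a field $F$, we write $\Sper F$ for its profinite space of orderings.

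\begin{theorem}[{Asok--Bachmann--Elmanto--Hopkins \cite[Theorem 1.1]{ABEH}}]\label{thm:ABEH}
Pullback identifies the $\infty$-topos of sheaves on $\Sper k$ with the category of real motivic spaces. The map $\Lr\rho$ is an equivalence. If $\sX$ is pointed and connected, then
\[
\Lr\sX\simeq\colim(\sX\xrightarrow{\rho}\gm\wedge\sX\xrightarrow{\rho}\gm^{\wedge2}\wedge\sX\to\cdots).
\]
\end{theorem}

The value of a real space on a field $F$ is its space of sections over $\Sper F$. For smooth $X$, the stalk $r_\alpha X$ of $\Lr X$ is the semialgebraic homotopy type of $X(k_\alpha)$, where $k_\alpha$ is the real closure. Let $\pi_0^r\sX$ be the $0$-truncation of $\Lr\sX$ as a sheaf on $\Sper k$. The map $\pi_0(\sX(k_\alpha))\to(\pi_0^r\sX)_\alpha$ is surjective for every $\sX$, since this holds for smooth schemes. For a motivic group, put $\bG_\circ=\ker(\bG\to\pi_0^r\bG)$.

\begin{lem}\label{lem:formal}
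Pointed real spaces are periodic, and connected periodic spaces are real. The functor $\Lr$ preserves fiber sequences with connected base.
\end{lem}
\begin{proof}
The first statement holds because $\Lr$ inverts $\rho\wedge U_+$. If $\sX$ is connected and periodic, its identity extends over the colimit in Theorem~\ref{thm:ABEH}, so $\sX$ is a retract of $\Lr\sX$.

Given a fiber sequence $\sF\to\sX\to\sY$ with $\sY$ connected, we have $\sY=B\Omega\sY$ and $\sX=\sF/\!/\Omega\sY$. As a functor to sheaves on $\Sper k$, $\Lr$ preserves colimits and finite products, and so preserves these bar constructions. Hence $\Lr\sX\to\Lr\sY$ has fiber $\Lr\sF$.
\end{proof}

Compactness turns Theorem~\ref{thm:ABEH} into statements about groups that are not periodic.

\begin{lem}\label{lem:transfer}
Suppose $U$ and $V$ are smooth.
\begin{enumerate}
\item Given $s:U\to\Lr V$, there are an integer $m$ and maps $\tau_s:\bG_{-m}(V)\to\bG(U)$, natural in the motivic group $\bG$, such that $\tau_s\gamma$ has image $s^*(\rho^m\gamma)$ in $(\pi_0^r\bG)(U)$. If $U=\Spec k$, we may arrange that $\tau_s(\gamma|_V)=\rho^m\gamma$ for all $\gamma\in\bG_{-m}(k)$.
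\item Each section $g\in\bG_\circ(U)$ commutes with $\rho^m(\bG_{-m})$ for some $m$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $s$ induces a map $\Sigma U_+\to\Lr\Sigma V_+$. By compactness it lifts to some $\Sigma U_+\to\Sigma\gm^{\wedge m}\wedge V_+$. Mapping into $B\bG$ defines $\tau_s$, and mapping further to $\Lr B\bG$ gives the stated formula. If $U=\Spec k$, the composite $S^1\to\Sigma\gm^{\wedge m}\wedge V_+\to\Sigma\gm^{\wedge m}$ agrees with $\rho^m$ in $\Lr S^1$. The two therefore agree after increasing $m$.

For (2), we may shrink $U$ to a dense open by (M2). A sheaf on a profinite space with nonempty stalks has a section. The composite $U\to\bG\to\Lr\bG$ is therefore null at the generic points, and we may assume that it is null. Then $\rho^m\wedge g:\Sigma U_+\to\Sigma\gm^{\wedge m}\wedge\bG$ is null for some $m$. For any $\gamma\in\bG_{-m}(V)$, the formula $(u,h)\mapsto[\gamma(u),h]$ defines a pointed map $\Sigma\gm^{\wedge m}\wedge\bG\to B(\bG(V\times-))$. Composing the two shows that $[\rho^m\gamma,g]=1$ in $\bG(V\times U)$.
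\end{proof}

\begin{theorem}\label{thm:homogeneous}
Suppose $\bH$ is a closed subgroup of a motivic group $\bG$. If $\bQ=\bG/\bH$ is periodic, then it is real.
\end{theorem}
\begin{proof}
Periodicity means that $\rho^m:\bG_{-m}/\bH_{-m}\to\bQ$ is an isomorphism for every $m$. Put $\bT=\pi_0^r\bQ$. We show that the $\bG$-equivariant map $\theta:\bQ\to\bT$ is an isomorphism.

\emph{Surjectivity.} By (M2) applied to the motivic space $\bT/\!/\bG$, it suffices to lift a section $t\in\bT(F)$ over a finitely generated field. Each stalk $\bT_\alpha$ is a quotient of $\bQ(k_\alpha)$, and $\Sper F$ is profinite. So there are a finite \'etale $k$-scheme $V$, a section $q\in\bQ(V)$ and a point $s\in(\Lr V)(F)$ with $t=s^*\theta(q)$. Spread $s$ out over a model of $F$, and take $m$ as in Lemma~\ref{lem:transfer}(1). Lift $q$ to $\gamma\in\bG_{-m}(V)$. The coset of $\tau_s\gamma$ maps to $t$.

Thus $\bT=\bG/\bH^\dagger$ for a closed subgroup $\bH^\dagger\supset\bH$. It remains to show that $\bN=\bH^\dagger/\bH$, the fiber of $\theta$, is trivial. This sheaf is periodic, since $\bQ$ and $\bT$ are. By Lemma~\ref{lem:formal} applied to $B\bH\to B\bH^\dagger\to B\bG$, the space $\Lr\bN$ is the fiber of $\Lr\bQ\to\bT$. In particular, it has connected stalks.

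\emph{Injectivity when $k$ is real closed.} We show that $\bN$ is a motivic group. First, $\bG_\circ\cap\bH$ is normal in $\bG$. Indeed, it is normalized by $\bH$, each of its sections commutes with some $\rho^m(\bG_{-m})$, and $\bG=\bH\cdot\rho^m(\bG_{-m})$.

Next we claim that $\bH^\dagger=\bG_\circ\bH$. Both subgroups are closed, so we may check this over a finitely generated field $F$, of transcendence degree at most $d$ for some $d\ge1$. Lift a given $q\in\bN(F)$ to $\gamma\in\bG_{-d}(F)$. The image of $\gamma$ in $\pi_0^r(\bG_{-d})$ is a locally constant function on $\Sper F$. Since $\bT$ is the quotient of $\pi_0^r(\bG_{-d})$ by $\pi_0^r(\bH_{-d})$, all values of this function come from $\bH_{-d}(k)$.

By the theorem of Br\"ocker and Scheiderer \cite[Theorem 6.5.1]{BCR}, a subset of $\Sper F$ defined by finitely many strict inequalities can be defined by $d$ of them. We may therefore partition $\Sper F$ into finitely many sets
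\[
S_i=\{u_{i1}<0,\dots,u_{id}<0\},\qquad u_{ij}\in F^\times,
\]
on each of which our function is the class of some $\delta_i\in\bH_{-d}(k)$. The map $\gm^d\to\pi_0^r\bG$ given by $\delta_i$ is constant on orthants, and is trivial when a coordinate equals $1$. So the image of $\delta_i(u_{i1},\dots,u_{id})$ in $\pi_0^r\bG$ is $\rho^d\delta_i$ on $S_i$ and trivial elsewhere. Hence $\prod_i\delta_i(u_{i1},\dots,u_{id})\in\bH(F)$ and $\rho^d\gamma$ agree modulo $\bG_\circ$. This proves the claim.

It follows that $\bN=\bG_\circ/(\bG_\circ\cap\bH)$ is a periodic motivic group. By Lemma~\ref{lem:formal}, $B\bN$ is real, and so is its loop space $\bN$. Thus $\bN=\Lr\bN$ is discrete with connected stalk, hence trivial.

\emph{Injectivity in general.} Let $q\in\bN(F)$, with $F$ finitely generated. By the previous case, $q$ becomes trivial over $F\otimes_kk_\alpha$ for every $\alpha$. As $\Sper k$ is compact, $q$ becomes trivial over $F\otimes_kk'$ for some finite \'etale algebra $k'$ with $\Sper k'\to\Sper k$ surjective. (If $k$ has no orderings, take $k'=0$.) A section of this map is a point $s:\Spec k\to\Lr\Spec k'$. Choose $m$ as in Lemma~\ref{lem:transfer}(1), and lift $q$ to $\gamma\in\bG_{-m}(U)$ for some model $U$ of $F$. Periodicity gives $\gamma|_{U_{k'}}\in\bH_{-m}(U_{k'})$. By naturality of $\tau_s$ for $\bH(U\times-)\subset\bG(U\times-)$, we find that $\rho^m\gamma=\tau_s(\gamma|_{U_{k'}})$ lies in $\bH(U)$. So $q$ is trivial, and $\bN$ is trivial by (M2).
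\end{proof}

\section{Fibers of homology equivalences}
Put $\sC=\cof(\rho:S^0\to\gm)$. We call a pointed space $\sF$ \emph{$\rho$-acyclic} if $\rH_*(\sF\wedge\sC)=0$.

\begin{lem}\label{lem:acyclic}
The map $\rho^2:\sC\to\gm^{\wedge2}\wedge\sC$ is $S^1$-stably null, and periodic spaces are $\rho$-acyclic. If $\sF$ is $\rho$-acyclic and $\bM$ is abelian and $\rho$-trivial, then $\iMap_*(\sF,K(\bM,n))\simeq\ast$ for all $n$.
\end{lem}
\begin{proof}
Stably, the maps $\rho\wedge1$ and $1\wedge\rho$ from $\gm$ to $\gm^{\wedge2}$ agree. So $\rho:\sC\to\gm\wedge\sC$ vanishes on $\gm$ and factors through $\sC\to S^1$. By naturality, $\rho^2$ factors through the null composite $\sC\to S^1\to\gm\wedge S^1$. If $\sF$ is periodic, then $\rho^2:\sF\to\gm^{\wedge2}\wedge\sF$ has a retraction, so $\sF\wedge\sC$ is stably trivial.

Finally, if $\sF$ is $\rho$-acyclic, then $\rho:\iMap_*(\sF,K(\bM_{-1},n))\to\iMap_*(\sF,K(\bM,n))$ is an equivalence. For $\rho$-trivial $\bM$ it is also null.
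\end{proof}

For the rest of this section, $f:\sX\to\sY$ is a map of pointed connected motivic spaces with fiber $\sF$. We write $\varphi:\bH\to\bG$ for $\bpi_1(f)$, and put $\bR=\Z[\bG]$.

\subsubsection*{Local coefficients}
\begin{lem}\label{lem:lifting}
Assume $\iMap_*(\sF,K(\bM,n))\simeq\ast$. If $\sZ\to\sY$ has fiber $K(\bM,n)$, then $\Map_{\sY}(\sY,\sZ)\to\Map_{\sY}(\sX,\sZ)$ is an equivalence.
\end{lem}
\begin{proof}
The unit $\sZ\to f_*f^*\sZ$ is an equivalence of sheaves over $\sY$. Indeed, its pullback along the effective epimorphism $\ast\to\sY$ is $K(\bM,n)\to\iMap(\sF,K(\bM,n))$.
\end{proof}

Let $\sD$ be either $S^0$ or $\sC$. For a $\bG$-module $\bM$, let $h^n_{\sD}(\bM)$ be the $n$-th cohomology group of the pair $(\sY,\sX)$ with the following local coefficients: $\bM$ if $\sD=S^0$, and the complex $\rho:\bM_{-1}\to\bM$ in degrees $0$ and $1$ if $\sD=\sC$. The cohomology sheaves of this complex are $\rho$-trivial.

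\begin{lem}\label{lem:bottom}
Suppose $\rH_i(\Sigma\sF\wedge\sD)=0$ for $i<n$, and put $\bB=\rH_n(\Sigma\sF\wedge\sD)$.
\begin{enumerate}
\item The sheaf $\bB$ is a $\bG$-module, and $h^n_{\sD}(\bM)=\Hom_{\bG}(\bB,\bM)$.
\item If $\sX$ and $\sY$ have finite type and $h^n_{\sD}$ vanishes on $\bG^b$-modules, then $\bB$ is finitely generated and $\bB=\bJ\bB$.
\end{enumerate}
\end{lem}
\begin{proof}
The fiberwise smash product $\mathscr E=(\sY\sqcup_{\sX}\sY)\wedge\sD$ is a pointed sheaf over $\sY$ with fiber $\Sigma\sF\wedge\sD$. The action of $\Omega\sY$ on this fiber makes $\bB$ a $\bG$-module. The group $h^n_{\sD}(\bM)$ is $\pi_0$ of the space of sections of the fiberwise pointed mapping object from $\mathscr E$ to the twisted form of $K(\bM,n)$. The fiber of that mapping object is the discrete sheaf $\underline{\Hom}(\bB,\bM)$. Its sections over $\sY$ are therefore the $\bG$-invariant homomorphisms, which proves (1).

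The twisted Eilenberg--Mac Lane spaces $K^{\bG}(\bM,i)$ are truncated motivic spaces. Under the hypotheses of (2), $h^n_{\sD}$ thus preserves filtered colimits, so $\bB$ is finitely generated. The group $\bG^{(1)}$ acts trivially on $\bB/\bR^{(1)}\bB$, so this quotient vanishes by (1). Now apply Proposition~\ref{prop:nakayama}.
\end{proof}

\begin{proposition}\label{prop:linear}
The fiber $\sF$ is $\rho$-acyclic if and only if $H^*(\sY,\sX;\bM)=0$ for all $\rho$-trivial $\bG$-modules $\bM$. If $\sX$ and $\sY$ have finite type, it suffices to test $\rho$-trivial $\bG^b$-modules.
\end{proposition}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:acyclic} and \ref{lem:lifting}. For sufficiency, we show by induction on $n$ that the module $\bB$ of Lemma~\ref{lem:bottom}, with $\sD=\sC$, vanishes. In the first case $h^n_{\sC}=0$, so $\bB=0$. In the second, $h^n_{\sC}$ vanishes on $\bG^b$-modules, so $\bB=\bJ^2\bB$. By Lemma~\ref{lem:acyclic}, the map $[-1]^2:\bB\to\bK_2\otimes\bB$ is zero, and \eqref{eq:J} gives $\bB=0$.
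\end{proof}

\subsubsection*{Periodicity of the homotopy sheaves}
\begin{proposition}\label{prop:low}
Assume $\sX$ and $\sY$ have finite type, $\bH^b\to\bG^b$ is an isomorphism, and $\iMap_*(\sF,K(\bM,1))\simeq\ast$ for all $\rho$-trivial abelian $\bM$.
\begin{enumerate}
\item The map $\overline{\bH}\to\overline{\bG}$ is an isomorphism.
\item The sheaf $\bpi_0\sF=\bG/\varphi(\bH)$ is periodic.
\item The group $\overline{\bpi_1\sF}$ is abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Looping the hypothesis shows that pointed maps $\bpi_0\sF\to\bM$ vanish. So $\overline{\bH}\to\overline{\bG}$ is surjective by Proposition~\ref{prop:stallings}(1). Let $\bP$ be its kernel, and suppose $\bP'\subset\bP$ is closed and normal in $\overline{\bH}$, with $\bP/\bP'$ abelian. Put $\bE=\overline{\bH}/\bP'$. By Lemma~\ref{lem:lifting} applied to $\sY\times_{B\overline{\bG}}B\bE$, the map $\sX\to B\bE$ extends over $\sY$. Thus $\bH\to\bE$ factors through $\bG$, and hence through $\overline{\bG}$ because $\bE$ is $\rho$-trivial. So $\bP'=\bP$, and Proposition~\ref{prop:stallings}(2) applies.

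(2) By (1), $\bG=\rho(\bG_{-1})\varphi(\bH)$, so $\rho$ is surjective on $\bpi_0\sF$. Contracting this equality gives
\begin{equation}\label{eq:gen}
\bG_{-1}=\rho(\bG_{-2})\,\varphi(\bH_{-1}).
\end{equation}
For injectivity, suppose $\gamma\in\bG_{-1}$ satisfies $\rho\gamma=\varphi(h)$. We must show that $\gamma\in\varphi(\bH_{-1})$. By (1), $h$ is locally of the form $\rho\delta$. It is therefore enough to prove that $\bA_{\bH}\to\bA_{\bG}$ is surjective, where $\bA$ denotes the kernel of $\rho$.

Let $\bM$ be the cokernel of this map. By Lemma~\ref{lem:rho}(2), $\bM$ is $\rho$-trivial, and $\bE=\bG_{-1}/\varphi(\bA_{\bH})$ is a central extension of $\rho(\bG_{-1})$ by $\bM$. Let $\sX^1$ and $\sY^1$ be the fibers of $\sX$ and $\sY$ over $B\overline{\bG}$. They are connected, with fundamental sheaves $\rho(\bH_{-1})$ and $\rho(\bG_{-1})$, and $\sX^1\to\sY^1$ has fiber $\sF$. The homomorphism $\rho(\bH_{-1})=\bH_{-1}/\bA_{\bH}\to\bE$ lifts $\sX^1\to B\rho(\bG_{-1})$ to $B\bE$. By Lemma~\ref{lem:lifting} this lift extends over $\sY^1$. We obtain a splitting $\sigma:\rho(\bG_{-1})\to\bE$ compatible with the given map on $\rho(\bH_{-1})$.

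The formula $\gamma\mapsto\gamma\cdot\sigma(\rho\gamma)^{-1}$ now defines a surjective homomorphism $\bG_{-1}\to\bM$ that kills $\varphi(\bH_{-1})$. It also kills $\rho(\bG_{-2})$, as $\bM$ is $\rho$-trivial. So $\bM=0$ by \eqref{eq:gen}.

(3) The group $\bH$ acts on $\bpi_1\sF$, and this action restricts to conjugation along $\bpi_1\sF\to\bH$. The image of the latter map is $\ker\varphi$, which lies in $\rho(\bH_{-1})$ by (1). It acts trivially on $\overline{\bpi_1\sF}$ by Lemma~\ref{lem:rho}(3).
\end{proof}

\begin{proposition}\label{prop:high}
If $\sZ$ is a pointed, connected, $\rho$-acyclic motivic space and $\overline{\bpi_1\sZ}$ is abelian, then $\sZ$ is real.
\end{proposition}
\begin{proof}
By (M3) and Lemma~\ref{lem:formal}, it suffices to show that each $\bP=\bpi_n\sZ$ is periodic. We argue by induction on $n\ge1$. The space $\tau_{<n}\sZ$ is periodic, hence $\rho$-acyclic. By Lemma~\ref{lem:rho}(3), its fundamental sheaf acts trivially on every $\rho$-trivial module $\bM$. Thus $H^*(\tau_{<n}\sZ,\sZ;\bM)=0$, and the fiber $\sZ'=\tau_{\ge n}\sZ$ is $\rho$-acyclic by Proposition~\ref{prop:linear}.

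The vanishing of $H^n(\sZ';\overline{\bP})$ gives $\overline{\bP}=0$. So $\rho:\bP_{-1}\to\bP$ is a central extension, with $\rho$-trivial kernel $\bA$. Since $H^{n+1}(\sZ';\bA)=0$, the map $\sZ'\to K(\bP,n)$ lifts to $K(\bP_{-1},n)$, and the extension splits. Hence $\bA$ is a $\rho$-trivial quotient of $\bP_{-1}=\rho(\bP_{-2})$, so $\bA=0$.
\end{proof}

\subsubsection*{The Whitehead theorem}
\begin{theorem}\label{thm:main}
Suppose $f:\sX\to\sY$ is a map of pointed connected motivic spaces of finite type over a perfect field. The following conditions are equivalent.
\begin{enumerate}
\item The map $\bpi_1^b(f)$ is an isomorphism, and $H^*(\sY,\sX;\bM)=0$ for every $\rho$-trivial $\bpi_1^b(\sY)$-module $\bM$.
\item The map $\sX\to\sY\times_{\Lr\sY}\Lr\sX$ is an equivalence.
\end{enumerate}
In particular, $f$ is an equivalence if and only if \textup{(1)} holds and every $r_\alpha f$ is an equivalence.
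\end{theorem}
\begin{proof}
By Lemma~\ref{lem:formal}, a map with connected target satisfies (2) exactly when its fiber is real. Moreover, maps satisfying (2) are closed under composition.

Assume (1). Then $\sF$ is $\rho$-acyclic by Proposition~\ref{prop:linear}, so Proposition~\ref{prop:low} applies. Put $\bH'=\varphi(\bH)$ and $\sY'=\sY\times_{B\bG}B\bH'$. The fiber of $\sY'\to\sY$ is the periodic sheaf $\bG/\bH'$, which is real by Theorem~\ref{thm:homogeneous}.

It remains to show that the connected fiber $\sF'$ of $\sX\to\sY'$ is real. Since $\overline{\bH}\to\overline{\bH'}$ is surjective, Proposition~\ref{prop:low}(1) gives $\overline{\bH'}\cong\overline{\bG}$. By Lemma~\ref{lem:rho}(3), every $\rho$-trivial $\bH'$-module $\bM$ is thus restricted from $\bG$. Both $\sX\to\sY$ and $\sY'\to\sY$ have $\rho$-acyclic fiber, so $H^*(\sY',\sX;\bM)=0$. Hence $\sF'$ is $\rho$-acyclic by Proposition~\ref{prop:linear}. It is real by Propositions~\ref{prop:low}(3) and \ref{prop:high}.

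Conversely, assume (2). Then $\sF$ is periodic, hence $\rho$-acyclic, which gives the vanishing in (1). Periodicity of $\sF$ also shows that $\Omega^{1,1}\sX\simeq\sX\times_{\sY}\Omega^{1,1}\sY$. Taking $\bpi_0$ of the fibers of $\rho$, we find $\overline{\bH}\cong\overline{\bG}$, and so $\bH^b\cong\bG^b$.

The last assertion follows because equivalences of sheaves on $\Sper k$ are detected on stalks.
\end{proof}

\begin{theorem}\label{thm:conn}
Suppose $\sX$ and $\sY$ have finite type and trivial $\bpi_1^b$, and let $n\ge2$. Assume that $\mathcal H_i(f)$ is an isomorphism for $i<n$ and an epimorphism for $i=n$, and that every $r_\alpha f$ has $(n-1)$-connected fiber. Then $f$ has $(n-1)$-connected fiber.
\end{theorem}
\begin{proof}
The space $\Lr\Sigma\sF$ has $n$-connected stalks. Its homotopy sheaves in degrees $\le n$ therefore vanish on fields, and so vanish by (M2). Suppose $m\le n$ and $\rH_i(\Sigma\sF)=0$ for $i<m$. By Lemma~\ref{lem:bottom} with $\sD=S^0$, the module $\bB=\rH_m(\Sigma\sF)$ is finitely generated and satisfies $\bB=\bJ\bB$. On the other hand,
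\[
\colim_j\bK_j\otimes\bB=\rH_m(\Lr\Sigma\sF)=0.
\]
By finite generation some map $\bB\to\bK_j\otimes\bB$ is zero, so $\bB=0$ by \eqref{eq:J}. Thus $\rH_i(\sF)=0$ for $i<n$.

As $n\ge2$, Proposition~\ref{prop:low} applies. By Theorem~\ref{thm:homogeneous}, $\bpi_0\sF=\pi_0^r\sF$ is trivial. The group $\bP=\bpi_1\sF$ then has no nontrivial abelian motivic quotient, so $\overline{\bP}=0$, and $\bP=\rho^m(\bP_{-m})$ for all $m$. The stalks of $\pi_0^r\bP$ are the trivial groups $\pi_1(r_\alpha\sF)$, so $\bP$ is abelian by Lemma~\ref{lem:transfer}(2). Hence $\bP=1$, and the Hurewicz theorem \cite[Theorem 6.37]{MField} finishes the proof.
\end{proof}

\section{Applications}
\subsubsection*{Smooth varieties and their motives}
\begin{theorem}\label{thm:varieties}
Suppose $f:X\to Y$ is an $S^1$-stable equivalence between $\aone$-connected smooth varieties over a perfect field. Then $X\simeq Y\times_{\Lr Y}\Lr X$. If all $r_\alpha X$ and $r_\alpha Y$ are nilpotent, then $f$ is an equivalence.
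\end{theorem}
\begin{proof}
A connected motivic space has a $k$-point, so we may regard $f$ as pointed. The first statement follows from Theorem~\ref{thm:main} and Example~\ref{ex:varieties}. The map $\Sigma^2f$ is an equivalence by \cite[Theorem 5.2]{ABH}, so each $r_\alpha f$ is a homology isomorphism. The second statement now follows from \cite{Dror}.
\end{proof}

\begin{theorem}\label{thm:motives}
Assume $k$ has characteristic $0$, and $f:X\to Y$ is a map of motivic spaces between $\aone$-connected smooth varieties. Then $M(f)$ is an isomorphism in $\mathrm{DM}(k,\Z)$ if and only if $X\to Y\times_{\Lr Y}\Lr X$ is an equivalence.
\end{theorem}
\begin{proof}
Put $E=\Sigma^\infty_{S^1}\cof(f)\wedge\sC$. By Lemma~\ref{lem:acyclic} and the description of $h^*_{\sC}$, condition (1) of Theorem~\ref{thm:main} is equivalent to $E=0$. If $E=0$, the geometric motive $M=M(\cof f)$ is isomorphic to $M(n)[n]$ for all $n$. Since $\Hom(M(n)[n],M)=0$ for large $n$, we get $M=0$.

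Conversely, assume $M(f)$ is an isomorphism. As $X$ is $\aone$-connected, the inclusion of some dense open $U$ is null. So $\Sigma^\infty_{S^1}X$ is a retract of $\Sigma^\infty_{S^1}(X/U)$, which is $1$-effective by homotopy purity. The same holds for $Y$, so $E$ is $1$-effective. In characteristic $0$, $\gm$-stabilization is conservative on connective $1$-effective spectra \cite[Theorem 1.3 and \S4]{BacZero}. It is thus enough to show that the image of $E$ in $\mathrm{SH}(k)$ vanishes.

Otherwise, let $\bN_*$ be its lowest nonzero homotopy module. It is killed by $[-1]^2$ by Lemma~\ref{lem:acyclic}, and $\bN_*/\eta=0$ by the motivic Hurewicz theorem \cite{BacCons}. It is finitely generated by compactness. After shifting the grading, we may assume it is generated by one section in $\bN_0(V)$, with $V$ smooth. Let $\bB$ and $\bB'$ be the images of $\bK_3\otimes\Z[V]\to\bN_3$ and $\bK_4\otimes\Z[V]\to\bN_4$. By \eqref{eq:stable} for $V$ and $\gm\times V$, we have $\bB_{-3}=\bN_0$ and $\bB'_{-3}=\bN_1$. Hence the inclusion $\eta\bB'\subset\bB$ becomes an equality after three contractions. As $\bK_3\otimes\bB_{-3}\to\bB$ is surjective, $\eta\bB'=\bB$.

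Let the tensor algebra $\bR$ on $\bK_1$ act on $\bB$, with $[u]$ acting as $\eta[u]$. Then $\bB$ is finitely generated and $\bB=\bR^{(1)}\bB$. Proposition~\ref{prop:nakayama} and \eqref{eq:J} give $\bB=\bJ^2\bB=0$. So $\bN_0=0$, a contradiction.
\end{proof}

\begin{cor}
In characteristic $0$, a smooth variety $X$ is $\aone$-contractible if and only if it is $\aone$-connected, $M(X)\to\Z$ is an isomorphism, and all its real realizations are contractible.\qed
\end{cor}

\subsubsection*{Necessity of the hypotheses}
\begin{ex}\label{ex:knot}
Real points cannot be omitted from Theorem~\ref{intro:1}. Let $C\cong\aone$ be Shastri's polynomial trefoil in $\A^3_{\mathbb Q}$ \cite{Shastri}. It is a complete intersection $\{a=b=0\}$; see \cite[\S2]{WW}. Its complement is $\aone$-connected, since any two field-valued points are joined by a chain of two lines. By homotopy purity, $(a,b):\A^3\smallsetminus C\to\A^2\smallsetminus0$ becomes an equivalence after one suspension. On fundamental groups of real points it is the abelianization map of the trefoil group.
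\end{ex}

\begin{ex}
The condition on $\bpi_1^b$ cannot be omitted from Theorem~\ref{intro:2}. Over $\mathbb C$, the constant sheaf on a noncontractible finite acyclic complex is compact and stably contractible, but not contractible.
\end{ex}

\begin{ex}\label{ex:infinite}
Finite type cannot be omitted either. Take $k=\mathbb C$ and algebraically independent $t_1,t_2,\ldots\in k$. The sheaf $\bG=\bpi_1(\mathbb P^1)$ is the free motivic group on a pointed map $\vartheta:\gm\to\bG$. The fiber of $\mathbb P^1\vee S^2\to\mathbb P^1$ is $\Sigma^2(\Omega\mathbb P^1)_+$, with $\bpi_2=\Z[\bG]$. Let $g_i$ be the self-map of $\mathbb P^1\vee S^2$, over and under $\mathbb P^1$, given on $S^2$ by $\vartheta(t_i)-1$. Let $\sX$ be the telescope of the $g_i$.

Then $\bpi_1^b(\sX)=1$, and $\sX\to\mathbb P^1$ is a stable equivalence. We claim that $1\in\Z[\bG](k)$ survives in $\bpi_2$ of its fiber. The units of constant term $1$ in $\bK^M_*/\bK^M_{>n}$ form a motivic group. So there is a ring map $\Z[\bG]\to\bK^M_*/\bK^M_{>n}$ with $\vartheta(u)\mapsto1+\{u\}$. It sends $(\vartheta(t_1)-1)\cdots(\vartheta(t_n)-1)$ to $\{t_1,\dots,t_n\}$, which is nonzero because its image under $d\log$ is.
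\end{ex}

\end{document}
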